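\documentclass[12pt]{article}
\usepackage{fullpage,amsthm,amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{Decomposing planar graphs with no $4$-cycles into a forest and a graph of maximum degree at most $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is $k$-decomposable if its edges can be split into a forest and a graph of maximum degree at most $k$.
The least $k$ that works for a given class of planar graphs has been studied since 2002.
For planar graphs with no $4$-cycles it was known to be $4$ or $5$, and for planar graphs with girth at least $5$ it was known to be $3$ or $4$.
We prove that the correct values are $4$ and $3$, respectively.
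In particular, planar graphs with no $4$-cycles are $(4,4)$-colorable and have game coloring number at most $8$.
The method also applies to other surfaces: graphs with girth at least $5$ and Euler genus at most $\gamma$ are $\big(\lceil\sqrt{3\gamma/2}\,\rceil+3\big)$-decomposable.
This bound is optimal up to an additive constant on every surface.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple.
We write $d(v)$ for the degree of a vertex $v$, and $d(f)$ for the length of the boundary walk of a face $f$.
A {\it $k$-vertex} has degree exactly $k$ and a {\it $k^+$-vertex} has degree at least $k$; the same notation is used for faces.

A {\it $k$-decomposition} of a graph $G$ is a partition of $E(G)$ into the edges of a forest and the edges of a graph with maximum degree at most $k$.
If one exists, then $G$ is {\it $k$-decomposable}.
Such decompositions are closely tied to improper coloring.
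Recall that a graph is {\it $(d_1,d_2)$-colorable} if its vertices can be split into two sets that induce graphs of maximum degree at most $d_1$ and $d_2$.
Any proper $2$-coloring of the forest shows that a $k$-decomposable graph is $(k,k)$-colorable.

No fixed $k$ works for all planar graphs, because $K_{2,n}$ needs $k\geq (n-1)/2$.
He, Hou, Lih, Shao, Wang, and Zhu~\cite{He} showed that a fixed $k$ does work once $4$-cycles are forbidden, and their paper began the study of the following problem.

\begin{problem}\label{problem}
Given a class $\mathcal G$ of planar graphs with no $4$-cycles, determine the minimum $k=k(\mathcal G)$ such that every graph in $\mathcal G$ is $k$-decomposable.
\end{problem}

For the class of all planar graphs with no $4$-cycles, He et al.~\cite{He} gave the upper bound $7$.
Borodin, Kostochka, Sheikh, and Yu~\cite{BKSY} lowered it to $6$.
Borodin, Ivanova, Kostochka, and Sheikh~\cite{BIKS} then lowered it to $5$ and showed that $3$ is not enough.

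For planar graphs with girth at least $5$, $7$, and $11$, He et al.~\cite{He} gave the upper bounds $4$, $2$, and $1$, respectively.
Kleitman showed that girth $6$ suffices for $k=2$; see Kim, Kostochka, West, Wu, and Zhu~\cite{KKWWZ}.
Montassier, Ossona de Mendez, Raspaud, and Zhu~\cite{MORZ} and Wang and Zhang~\cite{WZ} showed that girth $8$ suffices for $k=1$.
The authors of~\cite{MORZ} also constructed a planar graph with girth $7$ that is not $1$-decomposable, and one with girth $5$ that is not $2$-decomposable.
Table~\ref{table} collects these results.

\begin{table}[h]
\begin{center}
\begin{tabular}{c||c|c}
planar graphs with & previously known & this paper\\
\hline
girth at least $4$ & unbounded & \\
no $4$-cycles & $4$ or $5$~\cite{BIKS} & $4$\\
girth at least $5$ & $3$ or $4$~\cite{He,MORZ} & $3$\\
girth at least $6$, or at least $7$ & $2$~\cite{KKWWZ,MORZ} & \\
girth at least $8$ & $1$~\cite{MORZ,WZ} &
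\end{tabular}
\caption{Values of $k(\mathcal G)$}
\label{table}
\end{center}
\end{table}

To our knowledge, two rows of the table have remained undecided.

\begin{question}[left open in \cite{BIKS,MORZ}]\label{question}
Is every planar graph with no $4$-cycles $4$-decomposable?
Is every planar graph with girth at least $5$ also $3$-decomposable?
\end{question}

The general results on sparse graphs do not answer this question.
The Nine Dragon Tree Theorem of Jiang and Yang~\cite{JY} gives a $k$-decomposition when the fractional arboricity is at most $1+\frac{k}{k+2}$.
For girth $5$ this yields only $k=4$.
For planar graphs with no $4$-cycles it yields nothing, since such graphs can be $4$-regular.

We show that the answer to both parts of Question~\ref{question} is yes, which completes Table~\ref{table}.
We also solve the girth $5$ problem on every surface up to an additive constant.

\begin{theorem}\label{thm-main}
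Planar graphs with no $4$-cycles are $4$-decomposable.
\end{theorem}

\begin{theorem}\label{thm-girth}
Planar and projective planar graphs with girth at least $5$ are $3$-decomposable.
\end{theorem}

\begin{theorem}\label{thm-gen}
Let $\Sigma$ be a surface of Euler genus $\gamma$, and let $K(\Sigma)$ be the minimum $k$ such that every graph with girth at least $5$ that embeds on $\Sigma$ is $k$-decomposable. Then
\[
\sqrt{3\gamma/2}-\tfrac14<K(\Sigma)\leq\big\lceil\sqrt{3\gamma/2}\,\big\rceil+3 .
\]
\end{theorem}

The original motivation in~\cite{He} was the {\it game coloring number}.
This is the least $c$ such that, when two players alternately select the vertices of a graph, the first player can ensure that each vertex has fewer than $c$ neighbors selected before it.
The earlier decompositions gave the bounds $9$ and $8$ in the following corollary.
Part $(ii)$ improves the result of Choi, Liu, and Oum~\cite{CLO} that planar graphs with no $4$-cycles are $(5,5)$-colorable.

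\begin{corollary}\label{cor}
Let $G$ be a planar graph with no $4$-cycles.
\begin{enumerate}[$(i)$]
\item The game coloring number of $G$ is at most $8$, and it is at most $7$ if $G$ has no triangles.
\item Given any lists of size $2$, we can color $G$ from these lists so that each vertex has at most four neighbors of its own color. In particular, $G$ is $(4,4)$-colorable.
\end{enumerate}
\end{corollary}

Our proofs share some features with the method that Choi, Choi, Jeong, and Suh~\cite{CCJS} used to show that planar graphs with girth at least $5$ are $(1,10)$-colorable.
They single out the high vertices, and they limit the bad faces at a high vertex by counting its distinct neighbors.
Faces that lack charge are then paid for by adjacent sponsor faces, and a surplus at the high vertices pays for the genus.
We borrow their term ``sponsor'' and follow them in also considering other surfaces.
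We count the neighbors of a whole set of high vertices at once, using Rado's theorem~\cite{Rado}.
That step (Lemma~\ref{lem-rado}) is in substance a known sufficient condition for a spanning tree with prescribed lower bounds on its degrees, due to Egawa and Ozeki~\cite{EO}.
The case of an independent set of constrained vertices goes back to Frank and Gy\'arf\'as~\cite{FG}.
Our contribution is to show by discharging that this condition holds with the optimal constants.

Section~\ref{section-lemmas} extracts an obstruction from a graph that is not $k$-decomposable.
Section~\ref{section-discharging} describes the discharging procedure, which is applied to the obstruction rather than to the whole graph.
The theorems are proved in Section~\ref{section-proof}, where we also include examples showing that Theorems~\ref{thm-main} and~\ref{thm-girth} are sharp.
Throughout, $k$ denotes a positive integer.

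\section{Structural Lemmas}\label{section-lemmas}

A {\it marked graph} is a connected graph $B$ in which each vertex is designated {\it high} or {\it low}, so that no two low vertices are adjacent.
Connected subgraphs of $B$ inherit the marking.
An edge is {\it heavy} if both of its ends are high.
Let $s(B)$ be the number of high vertices and let $m(B)$ be the number of heavy edges.
Every edge has a high end, so
\begin{equation}\label{eq-degree}
\sum_{v\text{ high}}d(v)=|E(B)|+m(B).
\end{equation}
The {\it load} of $B$ is
\[
\lambda(B)=|E(B)|-|V(B)|+1+m(B).
\]
We call $B$ a {\it $k$-obstruction} if $\lambda(B)>k\,s(B)$.
When $B$ is clear from the context, we write $s$, $m$, and $\lambda$.

We use the following form of Rado's theorem.

\begin{theorem}[Rado~\cite{Rado}]\label{thm-rado}
Let $(A_i)_{i\in I}$ be a finite family of subsets of a matroid with rank function $r$.
There are distinct elements $a_i\in A_i$ that form an independent set if and only if $r\big(\bigcup_{i\in J}A_i\big)\geq|J|$ for every $J\subseteq I$.
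\end{theorem}

In the cycle matroid of a graph, the independent sets are the edge sets of forests.
The rank of an edge set is the sum of $|V(B)|-1$ over the components $B$ of the graph that it forms.

\begin{lemma}\label{lem-rado}
If $G$ is not $k$-decomposable, then some subgraph of $G$ can be marked so that it is a $k$-obstruction.
\end{lemma}
\begin{proof}
For each vertex $v$ with $d_G(v)>k$, take $d_G(v)-k$ copies of the set of edges incident to $v$.
Suppose that this family has distinct representatives that form a forest.
Then each vertex is incident to at most $k$ edges outside the forest, so $G$ is $k$-decomposable, which is a contradiction.

Hence some subfamily violates the condition in Theorem~\ref{thm-rado}.
Let $S$ be the set of vertices that have a copy in this subfamily, and let $G_S$ be the graph formed by the edges with at least one end in $S$.
The rank of $E(G_S)$ is less than $\sum_{v\in S}(d_G(v)-k)$.
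Both quantities are additive over the components of $G_S$, so some component $B$ satisfies
\[
|V(B)|-1<\sum_{v\in S\cap V(B)}(d_G(v)-k).
\]
Designate the vertices of $S\cap V(B)$ as high and the other vertices of $B$ as low.
No edge of $B$ joins two low vertices, and each high vertex has the same degree in $B$ as in $G$.
By~\eqref{eq-degree}, the right side equals $|E(B)|+m-ks$.
Thus $\lambda>ks$.
\end{proof}

\begin{lemma}\label{lem-degree}
Every $k$-obstruction contains a $k$-obstruction with minimum degree at least $2$.
\end{lemma}
\begin{proof}
Deleting a low $1$-vertex changes neither $\lambda$ nor $s$.
Deleting a high $1$-vertex decreases $\lambda$ by at most $1$ and decreases $s$ by $1$.
In both cases the result is again a $k$-obstruction.
A single vertex has load $0$ and so is not a $k$-obstruction.
Therefore, repeatedly deleting $1$-vertices ends with a graph of minimum degree at least $2$.
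\end{proof}

\begin{lemma}\label{lem-block}
Every $k$-obstruction $B$ contains a $2$-connected subgraph $B'$ with $\lambda(B')>k(s(B')-1)$.
\end{lemma}
\begin{proof}
List the blocks $B_1,\ldots,B_t$ of $B$ so that each block after the first meets the union of the earlier ones in exactly one vertex.
Then $\lambda(B)=\sum_i\lambda(B_i)$ and $s(B)\geq\sum_i(s(B_i)-1)$.
Hence some block $B'$ has $\lambda(B')>k(s(B')-1)$.
A block that is a single edge has $(\lambda,s)\in\{(0,1),(1,2)\}$, so $B'$ is not a single edge.
\end{proof}

The next lemma is needed only for surfaces of large genus.

\begin{lemma}\label{lem-pairs}
A marked graph with girth at least $5$ satisfies $\lambda-1\leq\binom{s}{2}+2s-3m$.
\end{lemma}
\begin{proof}
Let $x_v$ be the number of high neighbors of a vertex $v$.
The sum of all $x_v$ is the left side of~\eqref{eq-degree}, so $\lambda-1=\sum_v(x_v-1)$.
Since the girth is at least $5$, two high vertices are joined by at most one path of length at most $2$.
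Therefore
\[
m+\sum_v\binom{x_v}{2}\leq\binom s2 .
\]
Every nonnegative integer $x$ satisfies $x-1\leq\binom x2$.
It also satisfies $x-1\leq\binom x2-x+2$, because $(x-2)(x-3)\geq0$.
Use the first inequality at the low vertices and the second at the high vertices.
The sum of $x_v$ over the high vertices is $2m$, so
\[
\lambda-1\leq\sum_v\binom{x_v}{2}-2m+2s\leq\binom s2+2s-3m.\qedhere
\]
\end{proof}

Our last lemma is a partial converse of Lemma~\ref{lem-rado}, and it gives all of the lower bounds.

\begin{lemma}\label{lem-lower}
Let $B$ be a marked graph in which every forest omits at least $c$ heavy edges.
If $B$ is $k$-decomposable, then $|E(B)|-|V(B)|+1+c\leq ks$.
\end{lemma}
\begin{proof}
Let $H$ consist of the edges outside the forest in a $k$-decomposition.
Then $H$ has at least $|E(B)|-|V(B)|+1$ edges, and at least $c$ of them are heavy.
In the sum of the degrees of the high vertices in $H$, each edge is counted at least once and each heavy edge is counted twice.
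This sum is at most $ks$.
\end{proof}

\section{Discharging Procedure}\label{section-discharging}

In this section, $B$ is a marked graph with minimum degree at least $2$ that has a fixed cellular embedding on a surface of Euler genus $\gamma$.
Let $F(B)$ be its set of faces.
For a face $f$, let $h(f)$ and $j(f)$ be the numbers of high vertices and heavy edges on the boundary walk of $f$, counted with multiplicity.
The walk visits a low vertex $d(f)-h(f)$ times.
Each such visit accounts for two non-heavy edges of the walk, and no edge is accounted for twice.
Hence
\begin{equation}\label{eq-face}
j(f)=2h(f)-d(f).
\end{equation}

High vertices get no charge.
The {\it initial charge} of a low vertex $v$ and of a face $f$ is
\[
\mu(v)=k\,(d(v)-2),\qquad \mu(f)=k\,(h(f)-2)-j(f)-2 .
\]
By~\eqref{eq-face}, the charge of a face can be rewritten as
\begin{equation}\label{eq-charges}
\mu(f)=
\begin{cases}
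d(f)-6&\text{if }k=2,\\
d(f)+h(f)-8&\text{if }k=3,\\
2(d(f)-5)+j(f)&\text{if }k=4.
\end{cases}
\end{equation}

We now compute the total charge.
The sum of $h(f)$ over all faces is the sum of the degrees of the high vertices, and the sum of $j(f)$ is $2m$.
So the total charge is
\[
k\big(2|E(B)|-2(|V(B)|-s)-2|F(B)|\big)-2m-2|F(B)| .
\]
Euler's formula says that $|V(B)|-|E(B)|+|F(B)|=2-\gamma$, and it implies $|F(B)|+m=\lambda+1-\gamma$.
Substituting both identities gives
\begin{equation}\label{eq-total}
\sum_z\mu(z)=2\big(ks-\lambda+(k+1)\gamma-2k-1\big).
\end{equation}
Thus a lower bound on the total charge gives an upper bound on the load.

\subsection{Discharging Rules}\label{rules}

No charge has to move when the girth is at least $5$.
The rules below are for the following case, which we call the {\it plane case}: $k=4$, and $B$ is a $2$-connected plane graph that has no $4$-cycles and is not a triangle.

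A {\it tip} is a low $2$-vertex that is incident to a $3$-face.
In rules (R1) and (R2), a $5^+$-face sponsors an adjacent $3$-face.

\begin{enumerate}[(R1)]
\item If a $5^+$-face shares a heavy edge with a $3$-face, then it sends charge $1$ across that edge to the $3$-face.
\item If a $5^+$-face shares a tip with a $3$-face, then it sends charge $2$ through that tip to the $3$-face.
\item A low $3^+$-vertex sends charge $2$ to each $3$-face that contains it.
\end{enumerate}

Let $\mu^*$ denote the resulting {\it final charge}.
We will use these facts about the plane case.

\begin{itemize}
\item Every face is bounded by a cycle, every edge lies on two distinct faces, and there are no $4$-faces.
\item No two $3$-faces share an edge. Otherwise, $B$ would contain a $4$-cycle or be a triangle.
\item Consequently, each edge of a $3$-face is also on a $5^+$-face, and each tip is on one $3$-face and one $5^+$-face.
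\end{itemize}

\subsection{Claims}\label{claims}

We begin with the plane case, treating the vertices first and then the faces.

\begin{claim}\label{claim-vertex}
In the plane case, each low vertex $v$ has nonnegative final charge.
\end{claim}
\begin{proof}
If $d(v)=2$, then $v$ starts with charge $0$ and sends nothing.
Let $d(v)\geq3$.
No two consecutive faces around $v$ are $3$-faces, so $v$ is on at most $d(v)/2$ of them.
Hence $\mu^*(v)\geq4(d(v)-2)-d(v)=3d(v)-8>0$.
\end{proof}

\begin{claim}\label{claim-triangle}
In the plane case, each $3$-face $f$ has nonnegative final charge.
\end{claim}
\begin{proof}
By~\eqref{eq-charges}, $\mu(f)=j(f)-4$, and $f$ receives charge $j(f)$ by (R1).
If $f$ has no low vertex, then $j(f)=3$ and $\mu^*(f)=2$.
Otherwise, $f$ has exactly one low vertex $v$, and $j(f)=1$.
Now $f$ receives a further charge $2$, by (R2) if $d(v)=2$ and by (R3) if $d(v)\geq3$.
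Thus $\mu^*(f)=-3+1+2=0$.
\end{proof}

\begin{claim}\label{claim-large}
In the plane case, each $5^+$-face $f$ has nonnegative final charge.
\end{claim}
\begin{proof}
We first show that $f$ is incident to at most $d(f)-5$ tips.
Suppose not, and choose $d(f)-4$ tips on the cycle $C$ that bounds $f$.
Tips are low, so no two of them are consecutive on $C$.
The two neighbors of a tip are adjacent to each other.
Replace the two edges of $C$ at each chosen tip by the edge that joins its neighbors.
This produces a cycle through the four remaining vertices of $C$, which is a contradiction.

Therefore $f$ sends at most $2(d(f)-5)$ by (R2), and it sends at most $j(f)$ by (R1).
By~\eqref{eq-charges}, these amounts add up to $\mu(f)$.
\end{proof}

\begin{claim}\label{claim-girth}
If $B$ has girth at least $5$, then
\begin{enumerate}[$(i)$]
\item $\lambda\leq3s+4\gamma-7$, and
\item $\lambda\leq2s+3\gamma-5+m$.
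\end{enumerate}
\end{claim}
\begin{proof}
Since the minimum degree is at least $2$, each low vertex has nonnegative initial charge.
For the same reason, a boundary walk never immediately reverses along an edge, so it contains a cycle.
Thus $d(f)\geq5$ for every face $f$.

Take $k=3$.
By~\eqref{eq-face}, $h(f)\geq\lceil d(f)/2\rceil\geq3$, so $\mu(f)=d(f)+h(f)-8\geq0$.
Hence the total charge is nonnegative, and~\eqref{eq-total} gives $(i)$.

Take $k=2$.
Only the $5$-faces have negative charge, namely $-1$.
By~\eqref{eq-face}, $j(f)$ is odd for a $5$-face $f$, so $\mu(f)\geq-j(f)$ for every face.
Hence the total charge is at least $-2m$, and~\eqref{eq-total} gives $(ii)$.
\end{proof}

\section{Proofs of Theorems}\label{section-proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Suppose that a planar graph with no $4$-cycles is not $4$-decomposable.
By Lemmas~\ref{lem-rado} and~\ref{lem-block}, it contains a $2$-connected marked graph $B$ with $\lambda>4(s-1)$.
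A marked triangle has $(\lambda,s)\in\{(2,2),(4,3)\}$, so $B$ is not a triangle.
Hence any plane embedding of $B$ puts us in the plane case.
The rules preserve the total charge, so it is nonnegative by Claims~\ref{claim-vertex}, \ref{claim-triangle}, and~\ref{claim-large}.
Now~\eqref{eq-total} with $k=4$ and $\gamma=0$ gives $\lambda\leq4s-9$, which is a contradiction.
\end{proof}

A connected graph that embeds on a surface of Euler genus $\gamma$ has a cellular embedding on a surface of Euler genus at most $\gamma$.
The bounds in Claim~\ref{claim-girth} increase with $\gamma$, so they also hold when the given embedding is not cellular.

\begin{proof}[Proof of Theorem~\ref{thm-girth}]
By Lemmas~\ref{lem-rado} and~\ref{lem-degree}, a counterexample contains a $3$-obstruction with minimum degree at least $2$.
Claim~\ref{claim-girth}~$(i)$ with $\gamma\leq1$ gives $\lambda\leq3s-3$, which contradicts $\lambda>3s$.
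\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-gen}]
We start with the upper bound.
By Theorem~\ref{thm-girth}, we may assume that $\gamma\geq1$.
Let $q=\lceil\sqrt{3\gamma/2}\,\rceil$, so that $3\gamma\leq2q^2$.
By Lemmas~\ref{lem-rado} and~\ref{lem-degree}, a graph that is not $(q+3)$-decomposable contains a marked graph with minimum degree at least $2$ and $\lambda-1\geq(q+3)s$.

Claim~\ref{claim-girth}~$(i)$ gives $qs<4\gamma\leq8q^2/3$, and so $s<8q/3$.
Claim~\ref{claim-girth}~$(ii)$ gives
\[
m>(q+1)s-3\gamma>q(s-2q).
\]
Lemma~\ref{lem-pairs} gives
\[
3m\leq\binom s2-(q+1)s<\frac{s(s-2q)}{2}.
\]
Since $m\geq0$, the last inequality shows that $s>2q$.
Comparing the two bounds on $m$ and dividing by $s-2q$, we obtain $s>6q$.
This contradicts $s<8q/3$.

For the lower bound, let $N=\lfloor(7+\sqrt{1+24\gamma})/2\rfloor$, except that $N=6$ if $\Sigma$ is the Klein bottle.
By the Map Color Theorem~\cite{Ringel}, $K_N$ embeds on $\Sigma$.
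Subdivide each edge once, and designate the $N$ original vertices as high.
The resulting graph has girth $6$.
If it is $k$-decomposable, then Lemma~\ref{lem-lower} with $c=0$ gives $kN\geq\binom N2-N+1$, and so $k>(N-3)/2$.
For the Klein bottle, $(N-3)/2=3/2>\sqrt3-\frac14$.
For every other surface, $N>(5+\sqrt{24\gamma})/2$, and so $(N-3)/2>\sqrt{3\gamma/2}-\frac14$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Take a $k$-decomposition of $G$ with spanning forest $T$, where $k=3$ if $G$ has no triangles and $k=4$ otherwise.
Forests have game coloring number at most $4$~\cite{FKKT}.
As in~\cite{He}, the first player follows the strategy for $T$.
Each vertex then has at most $3+k$ neighbors selected before it, which proves $(i)$.
For $(ii)$, properly color $T$ from the lists, which is possible because forests are $1$-degenerate.
Every monochromatic edge lies outside $T$.
\end{proof}

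The constants in Theorems~\ref{thm-main} and~\ref{thm-girth} cannot be lowered~\cite{BIKS,MORZ}.
To keep the paper self-contained, we verify this with Lemma~\ref{lem-lower}.
Let $D$ be the dodecahedron, which has $20$ vertices, $30$ edges, $12$ faces, and girth $5$.
Form $G_1$ by placing a new vertex in each face of $D$ and joining it to each of the five vertices of that face by a path of length $2$.
Form $G_2$ from $G_1$ by adding, for each edge $xy$ of $D$, a new $2$-vertex adjacent to $x$ and $y$.
Both graphs are planar.
A cycle through one of the $12$ face vertices has length at least $5$.
Any other cycle either follows a cycle of $D$ or is one of the triangles created in $G_2$.
So $G_1$ has girth $5$, and $G_2$ has no $4$-cycles.

In both graphs, designate the vertices of $D$ and the $12$ face vertices as high, so that $s=32$.
The heavy edges are the edges of $D$, and every forest omits at least $11$ of them.
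The graph $G_1$ has $92$ vertices and $150$ edges, and $59+11>2\cdot32$, so it is not $2$-decomposable.
The graph $G_2$ has $122$ vertices and $210$ edges, and $89+11>3\cdot32$, so it is not $3$-decomposable.

Our proof does not show that the graph of maximum degree at most $3$ in Theorem~\ref{thm-girth} can be chosen to be a forest, and we leave this open.

\end{document}
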